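\documentclass[aps,prl,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\perm}{\operatorname{perm}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title{Equilibrium state of the four-state mean-field Potts glass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the four-state Potts glass with centered Gaussian couplings and no
constraint on the colors. In this model the glassy and the ferromagnetic
instability of the paramagnet occur at the same temperature $T_c$. We prove
that color symmetry nevertheless persists down to $T_c$ and on an interval
below it. On that interval the equilibrium has exactly one step of
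replica-symmetry breaking, and the free energy leaves the paramagnetic one as
$(T_c-T)^{5/2}$. At all temperatures we exclude a continuous ferromagnetic
transition, and also the ferromagnet in which one color is favored over three
equivalent ones.
\end{abstract}

\maketitle

A mean-field Potts glass consists of $N$ spins with $p$ colors, coupled in all
pairs by a random exchange \cite{ES}. For $p=4$ the colors can be placed at
the vertices $\be_1=(1,1,1)$, $\be_2=(-1,-1,1)$, $\be_3=(1,-1,-1)$,
$\be_4=(-1,1,-1)$ of a tetrahedron, so that $\be_A\cdot\be_B=4\delta_{AB}-1$.
A spin $\mathbf S_i=(s_i^1,s_i^2,s_i^3)$ is then a triple of Ising variables
with $s_i^1s_i^2s_i^3=1$, and
\begin{equation}\label{eq:H}
 H=-\frac12\sum_{i,j}J_{ij}\,\mathbf S_i\cdot\mathbf S_j .
\end{equation}
The couplings $J_{ij}=J_{ji}$ are independent centered Gaussians of variance
$(1+\delta_{ij})/N$. The magnetization $\bmm=N^{-1}\sum_i\mathbf S_i$ fixes
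the fractions $d_A=(1+\bmm\cdot\be_A)/4$ of the four colors. Permutations of
colors act on $\mathbb R^3$ by permuting the coordinates and reversing pairs
of them.

The replica method has produced competing descriptions of the phase below
$T_c=1$. Gross, Kanter and Sompolinsky found one step of replica-symmetry
breaking (1RSB) for $p>p^*\approx2.82$ \cite{GKS}. Jani\v s and Kl\'\i\v c
constructed a continuous solution with a higher free energy and proposed it as
the equilibrium for $2\le p\le4$ \cite{JK}. Their expansion in $\tau=1-T$
starts with $(p-1)\tau^3/[3(4-p)]$ and is singular at $p=4$. Both calculations
assume $\bmm=0$, which is most doubtful at this same value of $p$. The
paramagnet becomes linearly unstable to ferromagnetism at $T^2=(p-2)/2$, so
for four colors ferromagnetic order has been expected to set in together with
the glass \cite{ES,DPR,Cruz}.

Rigorous work has left this point undecided. Panchenko expressed the free
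energy as a maximum over $\bmm$ of a variational problem for matrix paths
\cite{Pan18}. Bates and Sohn reduced the problem at $\bmm=0$ to a scalar one
\cite{BS}. Chen reached the same scalar problem by adding an
antiferromagnetic term to $H$ \cite{Chen23a}. Without such a term the maximum
need not lie at $\bmm=0$, as Mourrat showed for $p\ge58$ \cite{Mourrat}. Kim
proved color symmetry at high temperature \cite{Kim}, and Dey and Kang found
the fluctuations in the same range \cite{DK}. For $p=4$ that range is
$\beta^2<\frac34\ln3$, or $T\gtrsim1.10$, strictly inside the paramagnetic
phase.

In this Letter we carry color symmetry of the model \eqref{eq:H} through the
transition and determine the glass that forms there. Let
$\phi_N=-\beta f_N=N^{-1}\E\ln Z$, and let $\phi_N(\bmm)$ be the same quantity
with the partition sum restricted to an attainable magnetization $\bmm$. We
write $\phi_*=-\beta f$ for the limit at zero magnetization, given by
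Eq.~\eqref{eq:P} below, and $\phi_{\rm para}=\ln4+3\beta^2/4$.

\medskip\noindent\textbf{Theorem.} \emph{There is $T_0<1$ such that the
following holds.}

(i) \emph{For each $T>T_0$ there is $c>0$ with
$\phi_N(\bmm)\le\phi_*-c|\bmm|^3$ for all $N$ and $\bmm$. Hence
$\phi_N\to\phi_*$, and for every $\epsilon>0$ the averaged Gibbs probability
of $|\bmm|>\epsilon$ is exponentially small in $N$.}

(ii) \emph{For $T\ge1$, $\phi_*=\phi_{\rm para}$. For $T_0<T<1$ the
order-parameter function equals a constant $x_1\in(0,1)$ on an interval
$[0,q_1)$ and equals one above it. As $\tau\downarrow0$,}
\begin{equation}\label{eq:asym}
 q_1\sim\sqrt{\frac{12\tau}{35}},\qquad
 1-x_1\sim\sqrt{\frac{21\tau}{5}},\qquad
 \beta(f-f_{\rm para})=\frac{18}{25}\sqrt{\frac{12}{35}}\;\tau^{5/2}+O(\tau^3).
\end{equation}

(iii) \emph{For every $0<T<1$ there are $c,r>0$, locally uniform in $T$ and
independent of $N$, such that $\phi_N(\bmm)\le\phi_*-c|\bmm|^2$ whenever
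$|\bmm|\le r$, and also whenever the two smallest fractions $d_A$ are equal.}
\medskip

The proof builds on three known results. The first is the hierarchical bound
of Guerra \cite{Guerra} in its form for vector spins \cite{Pan18}. A
configuration with magnetization $\bmm$ has self-overlap
$N^{-1}\sum_i\mathbf S_i\mathbf S_i^{\mathsf T}=I+M$, where $M$ is symmetric
with zero diagonal and $(M_{23},M_{13},M_{12})=\bmm$. Put
\begin{equation}\label{eq:g0}
 g_0(\bh)=\ln\sum_Ae^{-\bh\cdot\be_A}
 =\ln4+\sum_{a=1}^3\ln\cosh h_a+\ln(1-t_1t_2t_3),\qquad t_a=\tanh h_a .
\end{equation}
The sign of $\bh$ is a convention, since all fields below are centered
Gaussians. Choose matrices $0=Q_0\preceq\dots\preceq Q_L=I+M$, increasing in
the positive semidefinite order, and \emph{levels}
$0<\xi_1\le\dots\le\xi_L\le1$. Let $\mathbf z_l$ be Gaussian with covariance
$Q_l-Q_{l-1}$, and set $V_L=g_0$ and
$V_{l-1}(\bh)=\xi_l^{-1}\ln\E\exp[\xi_lV_l(\bh+\beta\mathbf z_l)]$. Then, with
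$\|Q\|^2=\tr Q^2$,
\begin{equation}\label{eq:Guerra}
 \phi_N(\bmm)\le V_0(0)-\frac{\beta^2}{4}\sum_{l}\xi_l
 \left(\|Q_l\|^2-\|Q_{l-1}\|^2\right).
\end{equation}
There is no finite-size error, because the self-overlap equals $Q_L$ exactly.

The second result is the formula of Bates and Sohn \cite[Theorem 1.3]{BS},
whose inverse temperature is $2\sqrt2\beta$ in our units. If $\bmm_N\to0$,
then $\phi_N(\bmm_N)\to\phi_*=\min_x\cP[x]$. The minimum runs over
nondecreasing functions $x:[0,1]\to[0,1]$, and
\begin{equation}\label{eq:P}
 \cP[x]=g(0,0)-\frac{3\beta^2}{2}\int_0^1q\,x(q)\,dq,\qquad
 \partial_qg+\frac{\beta^2}{2}\left(\Delta g+x|\nabla g|^2\right)=0,\qquad
 g(1,\cdot)=g_0 .
\end{equation}
The third is that $\cP$ is strictly convex \cite{Chen23b}. Its minimizer is
the order-parameter function in (ii). Linearizing Eq.~\eqref{eq:P} gives the
first variation, as for Ising spins \cite{AC,JT}:
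\begin{equation}\label{eq:var}
 \delta\cP=\frac{3\beta^2}{2}\int_0^1[\Gamma(q)-q]\,\delta x(q)\,dq,\qquad
 \Gamma(q)=\tfrac13\E|\nabla g(q,\bh_q)|^2 .
\end{equation}
Here $d\bh_q=\beta^2x\nabla g\,dq+\beta\,d\mathbf B_q$ with $\bh_0=0$ and a
Brownian motion $\mathbf B$.

In terms of Ruelle cascades \cite{Ruelle}, each $V_l$ has the form
$\E\ln\sum_Aw_Ae^{-\bh\cdot\be_A}$ with random weights $w_A>0$. Its
derivatives are averaged cumulants of a bounded spin, so they obey universal
bounds at every order $\ge1$. The same holds for $g$. Since $|\nabla g|^2\le3$,
both $g$ and $\cP$ are Lipschitz in $x\in L^1$, and it suffices to prove our
bounds for positive step functions $x$. The paramagnet corresponds to
$x\equiv1$, where $g-g_0$ does not depend on $\bh$. We measure the distance
from it by
\begin{equation}
 \bar q=\int_0^1(1-x)\,dq,\qquad
 \eta=\max_{1\le k\le6}\ \sup_{q,\bh}\|\nabla^k(g-g_0)\| .
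\end{equation}
The number $\eta$ is bounded. It tends to zero with $\bar q$, by interpolation
between the Lipschitz estimate and the derivative bounds. Below, $c$, $C$ and
the constants in $O(\cdot)$ depend only on $\beta$, locally uniformly.

We first locate the transition at $\bmm=0$. For $x\equiv1$ we have
$\Gamma(q)=\Gamma_0(s)$ with $s=\beta^2q$, where
\begin{equation}\label{eq:Gamma0}
 1-\Gamma_0(s)=\E\frac{(1-t_1^2)(1-t_2^2t_3^2)}{(1+t_1t_2t_3)^2}
 =\E\frac{(1-t_1^2)(1-t_2^2t_3^2)}{1-t_1^2t_2^2t_3^2}.
\end{equation}
In this formula the $t_a$ are independent copies of $t=\tanh(s+\sqrt s\,z)$,
with $z$ standard Gaussian. The second equality holds because, given $|t|$,
the sign of $t$ has mean $|t|$. With $\mu_k=\E t^k$ we get
$\Gamma_0\le\mu_2+\mu_2^2-\mu_2^3$. The even moments of $t$ are those of the
martingale $dt=(1-t^2)dB_s$. Hence $\mu_2'=1-2\mu_2+\mu_4$, and
$\mu_4'=6\E t^2(1-t^2)^2\le6\mu_2\mu_2'$ by Chebyshev's association
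inequality. It follows that $\mu_4\le3\mu_2^2$ and
\[
 (\mu_2+\mu_2^2-\mu_2^3)'\le(1+2\mu_2-3\mu_2^2)(1-2\mu_2+3\mu_2^2)
 =1-(2\mu_2-3\mu_2^2)^2 .
\]
The same equations give $\mu_2=s-s^2+\frac53s^3+O(s^4)$, while
Eq.~\eqref{eq:Gamma0} gives $\Gamma_0=\mu_2+\mu_2^2-2\mu_2^3+O(s^4)$. Thus
\begin{equation}\label{eq:Sly}
 \Gamma_0(s)<s\quad(s>0),\qquad \Gamma_0(s)=s-\tfrac73s^3+O(s^4).
\end{equation}
These properties of $\Gamma_0$ are known from reconstruction on trees
\cite{Sly}. By convexity,
\[
 \cP[x]-\phi_{\rm para}\ge\frac{3\beta^2}{2}\int_0^1(1-x)
 \left[q-\Gamma_0(\beta^2q)\right]dq .
\]
So the minimizer is $x\equiv1$ for $\beta\le1$, and its $\bar q$ tends to zero
as $\beta\downarrow1$. For $\beta>1$, lowering $x\equiv1$ near $q=0$ decreases
$\cP$. Then $\phi_*<\phi_{\rm para}$, and the minimizer has
$\bar q\ge c(\phi_{\rm para}-\phi_*)$, which is positive locally uniformly in
$\beta>1$.

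Large magnetizations near $T_c$ are controlled by a gauge transformation. For
$\sigma\in\{\pm1\}^N$, let $Z_\sigma$ be the sum of $e^{-\beta H}$ over Ising
triples with $s_i^1s_i^2s_i^3=\sigma_i$ and $N^{-1}\sum_is_i^1s_i^2=m_3$. The
substitution $s_i^a\to\sigma_is_i^a$, $J_{ij}\to\sigma_i\sigma_jJ_{ij}$ shows
that all $Z_\sigma$ have the same law. By concavity of the logarithm,
$N\phi_N(\bmm)\le\E\ln(2^{-N}\sum_\sigma Z_\sigma)$. The sum over $\sigma$
factorizes into a Sherrington--Kirkpatrick partition function for $s^3$ and
one for two replicas with overlap $m_3$. We bound each factor by its own
annealed value. The number of pairs with overlap $m_3$ is at most
$4^N\exp[-N(m_3^2/2+m_3^4/12)]$. Therefore, for each component $a$,
\begin{equation}\label{eq:gauge}
 \phi_N(\bmm)\le\phi_{\rm para}+\frac{\beta^2-1}{2}m_a^2-\frac{m_a^4}{12}.
\end{equation}
This proves the inequality in (i) for $T>1$.

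In the glass phase $\phi_*<\phi_{\rm para}$, and the parity constraint can no
longer be averaged away. We treat it by an expansion in which all terms have
one sign. Let $x=x_j$ on $(q_{j-1},q_j)$, $j=1,\dots,K$, and let $\psi(q,y)$
solve the one-dimensional version of Eq.~\eqref{eq:P} with
$\psi(1,y)=\ln\cosh y$. The Ising diffusion
$dY_q=\beta^2x\psi'dq+\beta\,dB_q$ has the transition kernels
\begin{equation}\label{eq:kernel}
 P_jF(y)=\E\,F(y+\zeta_j)\,e^{x_j[\psi(q_j,y+\zeta_j)-\psi(q_{j-1},y)]},
\end{equation}
where $\zeta_j$ is Gaussian of variance $\beta^2(q_j-q_{j-1})$. The remainder
$U=g-\ln4-\sum_a\psi(q,h_a)$ then satisfies a recursion of the type
\begin{equation}\label{eq:Urec}
 U_{l-1}=\xi_l^{-1}\ln\mathcal K_le^{\xi_lU_l},\qquad U_L=\ln(1-t_1t_2t_3),
\end{equation}
with $\xi_l=x_l$ and $\mathcal K_l=P_l^{\otimes3}$.

Consider Eq.~\eqref{eq:Urec} for arbitrary Markov kernels $\mathcal K_l$. Put
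$\xi_{L+1}=1$, $\theta_l=\xi_l/\xi_{l+1}$ and $W_l=1-e^{\xi_{l+1}U_l}$. Then
\[
 W_L=t_1t_2t_3,\qquad W_{l-1}=\mathcal K_l\sum_{k\ge1}b_k(\theta_l)W_l^k,
 \qquad U_0=-\sum_{k\ge1}\frac{W_0^k}{k\xi_1}.
\]
The Taylor coefficients $b_k(\theta)$ of $1-(1-w)^\theta$ are nonnegative and
sum to one. Multiplying out, we obtain
\begin{equation}\label{eq:tree}
 U_0(\bh)=-\sum_{\cT}\nu(\cT)\,\E_{\bh}\prod_{\text{leaves of }\cT}t_1t_2t_3 .
\end{equation}
The sum is over finite trees. The root emits $k$ branches with weight
$1/(k\xi_1)$. At stage $l$ every branch moves independently with
$\mathcal K_l$ and then splits into $k$ branches with weight $b_k(\theta_l)$.
The total weight $\nu(\cT)\ge0$ depends only on the levels, and no splitting
occurs between equal levels. The series converges absolutely because
$|t_1t_2t_3|<1$. This is the branching process underlying the cascades
\cite{BLG}.

We shall need the trees with two leaves. Since $b_1=\theta$ and
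$b_2=\theta(1-\theta)/2$, the one that splits after stage $l$ has weight
$(\xi_{l+1}-\xi_l)/2$, where $\xi_0=0$. Summing over these trees therefore
amounts to $\frac12\int_0^1d\xi$, with the two leaves sharing exactly the
moves of level at most $\xi$.

The terms of Eq.~\eqref{eq:tree} obey inequalities of Griffiths type
\cite{Ginibre}; related ones were applied to the Ising recursion in
Ref.~\cite{Pan05}. Let $\cG$ be the class of bounded functions that are even
or odd, and are nonnegative and nondecreasing on $[0,\infty)$. For
$F_1,F_2\in\cG$ and $y\ge0$,
\begin{equation}\label{eq:GKS}
 P_jF_1(y)\ge0,\qquad P_j(F_1F_2)(y)\ge P_jF_1(y)\,P_jF_2(y).
\end{equation}
Indeed, $P_j(y,dz)$ is an even measure tilted by $e^{\lambda z}$, with
$\lambda=y/\Var\zeta_j\ge0$. Given $|z|$, the sign of $z$ has mean
$\tanh\lambda|z|$. The conditional means of $F_1$ and $F_2$ are thus
nonnegative and nondecreasing in $|z|$, and their conditional covariance is
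nonnegative. Chebyshev's inequality gives Eq.~\eqref{eq:GKS}. The first
inequality does not use monotonicity of $F_1$. The same argument with
$F_2(z)=z$ shows $(P_jF_1)'\ge0$ for $y\ge0$. Hence $\cG$ is closed under
products and under $P_j$.

Now let finitely many particles start at $0$ and move with $P_1,\dots,P_K$.
Particles in one block of a partition $\pi_j$ make step $j$ together,
different blocks move independently, and $\pi_{j+1}$ refines $\pi_j$. We claim
the following \emph{comparison principle: the mean of $\prod\tanh Y_1$ over
the particles does not decrease if every $\pi_j$ is replaced by a coarser
$\pi_j'$, where again $\pi'_{j+1}$ refines $\pi'_j$.}

To prove it, replace the partitions one at a time, starting from $j=1$. Each
hybrid $(\pi_1',\dots,\pi_j',\pi_{j+1},\dots,\pi_K)$ is a refining sequence.
After step $j$, a block $B$ of $\pi_j$ contributes a function $F_B\in\cG$ of
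its position. The replacement turns $\prod_{B\subset B'}P_jF_B$ into
$P_j\prod_{B\subset B'}F_B$ for each $B'\in\pi_j'$. By Eq.~\eqref{eq:GKS} the
new function is at least as large on $[0,\infty)$, and it has the same parity.
Products preserve this order. So do the earlier kernels, by the first
inequality in Eq.~\eqref{eq:GKS} applied to the difference. Evaluating at
$y=0$ proves the claim.

Strict inequalities will come from the two-particle function
$k_{q,s}(y)=\E[\psi'(s,Y_s)^2\,|\,Y_q=y]$, $q\le s$, which belongs to $\cG$.
With $w=\tanh y\,\operatorname{sech}^2y$, it satisfies
\begin{equation}\label{eq:k}
 k_{q,s}(0)\ge c(s-q),\qquad k_{q,s}'(y)\ge c\,w(y)\quad(y\ge0).
\end{equation}
To see this, note that the drift of $Y$ is bounded by $\beta^2$ and increases
with $y$, so $\partial Y_1/\partial y\ge1$. Differentiating
$\psi'=\E\tanh Y_1$ gives $\psi''\ge c\operatorname{sech}^2y$. The first bound
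follows from $k_{q,s}(0)=\beta^2\int_q^s\E(\psi'')^2$, and the second follows
at $q=s$. Let $\mathcal L$ be the generator of $Y$. On $y\ge0$ we have
$(\partial_q+\mathcal L)k'=-\beta^2x\psi''k'\le0$. We also have
$\mathcal Lw\ge-6\beta^2w$, because $w''\ge-8w$ and $w'\ge-2w$. Both $k'$ and
$w$ vanish at $y=0$, so the maximum principle yields
$k'_{q,s}\ge ce^{-6\beta^2(s-q)}w$.

We can now exclude, at any temperature, the states whose two rarest colors are
equally frequent. Label the colors so that $d_1\ge d_2\ge d_3=d_4$. Then
$\bmm=(u,u,v)$ with $0\le u\le v\le1$. Include $u$ and $v$ among the $q_j$. In
Eq.~\eqref{eq:Guerra} we give each coordinate of the field the increments
$\zeta_1,\dots,\zeta_K$. The $j$th increment is common to all three
coordinates if $q_j\le u$, and common to coordinates 1 and 2 if $u<q_j\le v$.
All other increments are independent. An increment shared by $n$ coordinates
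receives the level $x_j/n$, as in Talagrand's bounds for coupled replicas
\cite{Tal}. We order the increments by level and break ties by $j$. Along each
coordinate this keeps the order of $j$, and the final covariance is $I+M$.

An increment shared by $n$ coordinates raises $n^2$ entries of $Q$ from
$q_{j-1}$ to $q_j$. It contributes $nx_j(q_j^2-q_{j-1}^2)$ to the sum in
Eq.~\eqref{eq:Guerra}, so the last terms of Eqs.~\eqref{eq:Guerra} and
\eqref{eq:P} agree. The $n$ coordinates have been equal up to that stage, so
their Ising parts enter the exponent as $(x_j/n)\,n\psi=x_j\psi$. These parts
therefore reproduce $3\psi(0,0)$, and
\begin{equation}\label{eq:UU}
 \phi_N(\bmm)-\cP[x]\le\widetilde U_0(0)-U_0(0).
\end{equation}
Here $\widetilde U$ solves Eq.~\eqref{eq:Urec} with kernels that move the
tied coordinates together by $P_j$.

Insert identity kernels so that both recursions have the same list of levels,
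and hence the same weights $\nu$. On a given tree, each pair of a coordinate
and a leaf is a particle moving with $P_1,\dots,P_K$. In passing from $U$ to
$\widetilde U$ we have tied coordinates and lowered levels, and both
operations make the partitions coarser. By the comparison principle, every
tree contributes a nonpositive amount to the right side of Eq.~\eqref{eq:UU}.

We keep only the two-leaf trees with $\xi>1/2$. Let $s=s(\xi)$ be the length
of $\{q:x(q)\le\xi\}$. The expectation in $U_0$ is $k_{0,s}(0)^3$. In
$\widetilde U_0$, coordinates 1 and 2 of both leaves move together up to $v$.
Detach coordinate 3 from them and let its two particles separate at $s$. The
comparison principle bounds the expectation from below by
\[
 k_{0,s}(0)\,\E\,k_{v,s\vee v}(Y_v)^2\ \ge\
 k_{0,s}(0)^3+k_{0,s}(0)\Var k_{v,s\vee v}(Y_v),
\]
where $Y_0=0$ and $s\vee v=\max(s,v)$. By Eq.~\eqref{eq:k} the last term is at
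least $cs\Var\tanh^2Y_v$. This variance is at least $cv^2$, since by
Girsanov's theorem the events $|Y_v|\le\sqrt v$ and $|Y_v|\ge2\sqrt v$ both
have probability at least $c$. Finally $\int_{1/2}^1s\,d\xi\ge\bar q/2$ and
$|\bmm|^2\le3v^2$. Thus
\begin{equation}\label{eq:planes}
 \phi_N(\bmm)\le\cP[x]-c\,\bar q\,|\bmm|^2 .
\end{equation}
At the minimizer this is the second case of (iii).

The tree expansion also fixes the sign of the quartic vertex
$\kappa(q)=\partial_1^2\partial_2^2g(q,0)$, which will govern small
magnetizations. Started at time $q$, Eq.~\eqref{eq:tree} reads
$U(q,\bh)=-\sum_\cT\nu(\cT)\prod_aF_\cT(h_a)$ with $F_\cT\in\cG$. Hence
\[
 U(q;y,y,0)-2U(q;y,0,0)+U(q;0,0,0)
 =-\sum_\cT\nu(\cT)\,[F_\cT(y)-F_\cT(0)]^2F_\cT(0).
\]
The left side is $\kappa(q)y^4/4+o(y^4)$. On the right $F_\cT(0)\ge0$, and the
two-leaf trees have $F_\cT=k_{q,s(\xi)\vee q}$. Equation~\eqref{eq:k} gives
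\begin{equation}\label{eq:kappa}
 \kappa(q)\le-c\int_q^1[1-x(s)]\,ds .
\end{equation}

A small magnetization of arbitrary direction requires another trial path. Let
$\lambda_1\ge\lambda_2\ge\lambda_3=-\delta$ be the eigenvalues of $M$. From
$\tr M=0$ and $\|M\|^2=2|\bmm|^2$ we get
$\frac34\delta^2\le|\bmm|^2\le3\delta^2$. Let $\Pi(q)$ project on the first
$n(q)$ eigenvectors, where $n=1$ for $q<(\lambda_1-\lambda_2)/3$, $n=2$ from
there up to $\delta$, and $n=3$ for $q>\delta$. We take the path $Q(q)$ and
the level $\xi(q)$ defined by
\begin{equation}\label{eq:flag}
 Q(0)=0,\qquad Q'=\frac3n\,\Pi,\qquad \xi=\frac n3\,x .
\end{equation}
Then $\xi$ is nondecreasing, and $Q(q)=qI+M$ for $q\ge\delta$. Moreover
$\Pi Q=Q$ and $\tr Q=3q$, so $\xi\tr QQ'=3qx$. The last terms of
Eqs.~\eqref{eq:Guerra} and \eqref{eq:P} agree once more. With
$G=g(\delta,\cdot)$ we are left with
$\phi_N(\bmm)-\cP[x]\le V(0,0)-g(0,0)$, where
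\[
 \partial_qV+\frac{\beta^2}2\left(\tr Q'\nabla^2V+x|\Pi\nabla V|^2\right)=0,
 \qquad V(\delta,\cdot)=G .
\]

We expand $V(0,0)$ to third order in $\delta$. By color symmetry, the Taylor
series of $G$ is symmetric and contains only monomials whose three exponents
have equal parity. It begins with $G(0)+\chi|\bh|^2/2+b\,h_1h_2h_3$. By
Eq.~\eqref{eq:g0}, up to errors $O(\eta)$, we have $b=-1$, the coefficients of
$h_1^2h_2^2$ and $h_1^4h_2^2$ vanish, and that of $h_1^2h_2^2h_3^2$ is $-1/2$.
Let $\bX_q$ be the Gaussian martingale with covariance $\beta^2Q(q)$. It\^o's
formula gives
\begin{equation}\label{eq:Ito}
 V(0,0)=\E\,G(\bX_\delta)+\frac{\beta^2}{2}\int_0^\delta
 x\,\E|\Pi\nabla V(q,\bX_q)|^2dq .
\end{equation}
The same formula gives $g(0,0)$ if we put $\Pi=I$, $Q=qI$, $\xi=x$ and
$\bmm=0$ at fixed $\delta$. We call this the isotropic path.

Both terms of Eq.~\eqref{eq:Ito} involve the function
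\[
 D(q)=\perm Q(q)+\bmm\cdot Q(q)\bmm ,
\]
where $\perm$ is the permanent. The Wick product ${:}X_1X_2X_3{:}$ of the
components of $\bX_q$ is a martingale with second moment $\beta^6\perm Q(q)$,
so $D$ is nondecreasing. On the isotropic path $D=q^3$. Wick's theorem gives
$\E(X_1X_2X_3)^2=\beta^6D(\delta)$ at time $\delta$. The first term of
Eq.~\eqref{eq:Ito} thus exceeds its isotropic value by
\[
 \tfrac12\beta^4\kappa(\delta)|\bmm|^2
 -\tfrac12\beta^6[D(\delta)-\delta^3]+O(\eta\delta^3+\delta^{7/2}).
\]

For the second term, the derivative bounds give
$\nabla V=\chi\bh+O(|\bh|^2+\delta)$ and $\nabla^2V=\chi I+O(|\bh|+\delta)$.
We apply It\^o's formula to $\nabla V$ and use $\Pi(s)\bX_q=\bX_q$ for
$s\ge q$. In the $L^2$ norm,
\[
 \nabla V(q,\bX_q)=\mathbf n_q+\beta^2\chi^2\bX_q\int_q^\delta x\,ds
 +O(\delta^2),\qquad \mathbf n_q=\E[\nabla G(\bX_\delta)\,|\,\bX_q].
\]
Since $\mathbf n_q=\chi\bX_q+O(\delta)$ and $\E|\bX_q|^2=3\beta^2q$, the middle
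term changes $\E|\Pi\nabla V|^2$ by the same amount on both paths, up to
$O(\delta^{5/2})$. Next we decompose $\mathbf n_q$ into orthogonal Wick
polynomials of $\bX_q$. The part of degree zero is
$\beta^2b\,\bmm+O(\delta^2)$. The part of degree one is
$[\chi'I+\beta^2\kappa(\delta)M+O(\delta^2)]\bX_q$, with a number $\chi'$
common to both paths. The part of degree two is
$b\nabla{:}X_1X_2X_3{:}+O(\delta^2)$, and the rest is $O(\delta^{3/2})$. With
$x\Pi=\xi Q'$ this yields
\[
 x\,\E|\Pi\mathbf n_q|^2=3\beta^2\chi'^2qx+\beta^4\xi D'(q)
 +O(\eta\delta^2+\delta^3).
\]
Collecting the terms, we find
\begin{equation}\label{eq:third}
 V(0,0)-g(0,0)=\tfrac12\beta^4\kappa(\delta)|\bmm|^2-\tfrac12\beta^6\Lambda
 +O(\eta\delta^3+\delta^{7/2}),\qquad
 \Lambda=\int_0^\delta(1-\xi)\,dD-\int_0^\delta(1-x)\,d(q^3).
\end{equation}

The cubic term is stabilizing for every $x$ and every direction of $\bmm$:
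\begin{equation}\label{eq:Lambda}
 \Lambda\ge\delta^3/6 .
\end{equation}
To prove this, replace $\xi$ by its upper bound $2x/3$ on $(0,\delta)$. The
resulting lower bound on $\Lambda$ is affine in $x$, so it is enough to test
the unit steps $x=\mathbf 1_{\{q>\rho\delta\}}$ with $0\le\rho\le1$. For them
it equals $\frac13D(\delta)+\frac23D(\rho\delta)-\rho^3\delta^3$. The matrix
$Q(\delta)=\delta I+M$ is singular, whence
\[
 D(\delta)\ge\perm Q(\delta)-\det Q(\delta)=2\delta|\bmm|^2\ge\tfrac32\delta^3 .
\]
The permanent of a positive semidefinite $3\times3$ matrix is at least the
product of its diagonal entries, because
$Q_{11}Q_{23}^2+Q_{22}Q_{13}^2\ge2|Q_{12}Q_{13}Q_{23}|$. The diagonal entries
of $Q(\rho\delta)$ lie in $[0,\delta]$ and sum to $3\rho\delta$. Therefore
$D(\rho\delta)\ge(3\rho-2)_+\delta^3$. The function
$\frac12+\frac23(3\rho-2)_+-\rho^3$ is concave on either side of $\rho=2/3$.
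It takes the values $\frac12,\frac{11}{54},\frac16$ at $\rho=0,\frac23,1$,
which proves Eq.~\eqref{eq:Lambda}.

We now let $x$ be the minimizer. Equations~\eqref{eq:kappa}, \eqref{eq:third}
and \eqref{eq:Lambda} combine into
\begin{equation}\label{eq:local}
 \phi_N(\bmm)\le\phi_*-c(\bar q-\delta)_+|\bmm|^2-\frac{\beta^6}{12}\delta^3
 +C\left(\eta\delta^3+\delta^{7/2}\right).
\end{equation}
For $T<1$ we have $\bar q>0$, and the quadratic term dominates at small
$\bmm$. This completes (iii).

As $\beta\downarrow1$ the quadratic term disappears, but so does $\eta$. Hence
there is a fixed $r>0$ such that $\phi_N(\bmm)\le\phi_*-c|\bmm|^3$ for
$|\bmm|\le r$ and all $\beta\ge1$ close to one. For $|\bmm|>r$,
Eq.~\eqref{eq:gauge} gives
$\phi_N(\bmm)\le\phi_{\rm para}+(\beta^2-1)/2-r^4/108$. This is below
$\phi_*-r^4/200$ when $\beta$ is close enough to one. The inequality in (i)
follows. The rest of (i) follows from Gaussian concentration of the restricted
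free energies, since $\bmm$ takes polynomially many values and
$\phi_N(\bmm_N)\to\phi_*$ for $\bmm_N\to0$.

It remains to find the minimizer just below $T_c$. We regard $x$ as the
distribution function of a probability measure on $[0,1]$. By
Eq.~\eqref{eq:var}, $\int_q^1[\Gamma(s)-s]ds$ attains its minimum over $q$ at
every point of the support. As $\beta\downarrow1$, $\Gamma$ tends uniformly to
$\Gamma_0$, so by Eq.~\eqref{eq:Sly} the support shrinks to the origin. At its
positive points $\Gamma(q)=q$ and $\Gamma'(q)\le1$. Between any two of its
points, $\Gamma(q)-q$ has a further zero.

We count the zeros through the derivatives of $\Gamma$, in the manner of
Ref.~\cite{AC}. It\^o's formula gives $\Gamma'=\frac13\beta^2\E\|\nabla^2g\|^2$
and $\Gamma''=\frac13\beta^4(\mathcal A-2x\mathcal B)$, where
$\mathcal A=\E\|\nabla^3g\|^2$ and $\mathcal B=\E\tr(\nabla^2g)^3$. With
summation over repeated indices,
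\[
 \mathcal A'=\beta^2\E\left[\|\nabla^4g\|^2-6x\,g_{ab}g_{akl}g_{bkl}\right],
 \qquad
 \mathcal B'=3\beta^2\E\left[g_{ab}g_{akl}g_{bkl}-x\tr(\nabla^2g)^4\right].
\]
At $\bh=0$ we have $\nabla^2g_0=I$, $\|\nabla^3g_0\|^2=6$ and
$\|\nabla^4g_0\|^2=12$. Hence, as $q\to0$ and $\beta\downarrow1$,
\[
 \mathcal A\to6,\qquad\mathcal B\to3,\qquad
 (\mathcal A/\mathcal B)'=-8-6x+o(1).
\]
So $\mathcal A/(2\mathcal B)-x$ decreases strictly on a fixed interval that
starts at $0$ and contains the support. There $\Gamma(q)-q$ is first strictly
convex and then strictly concave, with either piece possibly empty. It has at
most three zeros, one of which is $q=0$. Two positive points of the support
would require four. Since $\bar q>0$, there is exactly one positive point
$q_1$. If $x$ vanished on $[0,q_1)$, then $\Gamma$ would be strictly convex
there, which forces $\Gamma'(q_1)>1$. The minimizer is therefore of the 1RSB
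form stated in (ii).

Its asymptotics follow from minimizing over two parameters. Put
$\omega=1-x_1$ and $s=\beta^2q_1$. On one-step functions,
Eq.~\eqref{eq:var} reads $\partial_s\cP=-\frac32\omega[\Gamma(q_1)-T^2s]$, with
\[
 \Gamma(q_1)=\frac{\E\,e^{x_1g_0}(\partial_1g_0)^2}{\E\,e^{x_1g_0}}
 =s-\omega s^2-\tfrac73s^3+O(\omega s^3+s^4).
\]
The field here is Gaussian with covariance $sI$. The first two terms come from
$\partial_1g_0=h_1-h_2h_3-h_1^3/3+O(|\bh|^4)$. The third comes from
Eq.~\eqref{eq:Sly}, because the ratio is smooth in $(\omega,s)$ and equals
$\Gamma_0$ at $\omega=0$. Integration gives
\begin{equation}\label{eq:Landau}
 \cP-\phi_{\rm para}=-\tfrac34(1-T^2)\,\omega s^2
 +\left(\tfrac12\omega^2s^3+\tfrac78\omega s^4\right)[1+O(s)] .
\end{equation}
We already know that $s\to0$ at the minimizer, and a negative value then
requires $s=O(\sqrt\tau)$. Without the factor $1+O(s)$, the unique minimum
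lies at $s^2=\frac6{35}(1-T^2)$ and $\omega=\frac72s$, and equals
$-\frac{49}8s^5$. Rescaling $s$ and $\omega$ by $\sqrt\tau$ and inserting
$1-T^2=2\tau-\tau^2$ gives Eq.~\eqref{eq:asym}. The theorem is proved.

In summary, the four-state Potts glass does not become a ferromagnet at $T_c$.
At the transition the cubic term \eqref{eq:Lambda} holds the magnetization at
zero, and below it the quartic vertex \eqref{eq:kappa} keeps the symmetric
state locally stable at every temperature. The equilibrium just below $T_c$
is the color-symmetric 1RSB state, which decides between Refs.~\cite{GKS} and
\cite{JK} for $p=4$. The higher free energy found in Ref.~\cite{JK} does not
conflict with this. For $p>p^*$ it belongs to a nonmonotone $x$, to which the
bound \eqref{eq:Guerra} does not apply. We have not proved color symmetry at
all temperatures, and we have no numerical value for $T_0$. By (iii), the only
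possibility left is a jump of the magnetization, at some $T\le T_0$, to a
state in which one color is strictly rarer than each of the other three.

\end{document}
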